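\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}

\title[A short proof of the L\"onne--Penegini bound]{A short proof of the L\"onne--Penegini bound for the number of components of the moduli space of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of L\"onne and Penegini on the number of components containing surfaces isogenous to a product with a group of order $2^{3s}$ and ramification type $((0\mid 2^{2s+2}),(q\mid 2^{2s-2q+2}))$. One formula produces both curves for every irregularity $q$. We obtain the explicit lower bound $2^{2s^3-22s^2}$, uniformly in $q$.
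\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$. A \emph{system of generators of type} $(p\mid 2^r)$ of a finite group $G$ is a generating tuple $(a_1,b_1,\dots,a_p,b_p;c_1,\dots,c_r)$ in which no $c_i$ is trivial and
\begin{equation}\label{rel}
c_1^2=\dots=c_r^2=1,\qquad c_1\cdots c_r\,[a_1,b_1]\cdots[a_p,b_p]=1 .
\end{equation}
We consider only types with $2p-2+r/2>0$. A \emph{ramification structure} is a pair of such systems in which no $c_i$ of the first is conjugate to a $c_j$ of the second. The two systems describe actions of $G$ on curves $C_1,C_2$, and the diagonal action on $C_1\times C_2$ is free. The surface $(C_1\times C_2)/G$ is called \emph{isogenous to a product} \cite{Cat00}.

Let $h(s,q)$ be the number of connected components of the moduli space of surfaces of general type that contain such a surface with $|G|=2^{3s}$ and a ramification structure of type
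\begin{equation}\label{type}
\bigl((0\mid 2^{2s+2}),\ (q\mid 2^{2s-2q+2})\bigr).
\end{equation}
These surfaces have irregularity $q$ and invariants
\begin{equation}\label{inv}
\chi=x_s:=2^{3s-2}(s-1)(s+q-1),\qquad K^2=y_s:=8x_s .
\end{equation}
Let $\iota^0(x,y)$ be the number of irreducible components containing regular surfaces with $\chi=x$ and $K^2=y$.

\begin{theorem}
For all $s\ge6$ and $0\le q\le s+1$,
\begin{equation}\label{main}
h(s,q)\ \ge\ 2^{\,2s^3-22s^2}.
\end{equation}
Consequently, for all $s$ larger than an absolute constant,
\begin{equation}\label{LP}
h(s,q)\ge 2^{\frac29(\ln x_s)^3}
\qquad\text{and, for $q=0$,}\qquad
\iota^0(x_s,y_s)\ge y_s^{\frac2{13}(\ln y_s)^2}.
\end{equation}
\end{theorem}

\subsection*{Previous results}
Catanese \cite{Cat92} proved $\iota^0(x,y)\le y^{77y^2}$. Manetti \cite{Man} obtained $y^{\frac15\ln y}$ components along a sequence of invariants. Garion and Penegini \cite{GP} counted components using surfaces isogenous to a product. The inequalities \eqref{LP} are the main theorem of L\"onne and Penegini \cite[Theorem~1.1]{LP1}.

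In the sequel \cite{LP2}, the same authors use the groups $(\mathbb{Z}/2)^k$ and other ramification types to get the much larger bound $\iota^0(x,8x)\ge 2^{x^{1/(2+\varepsilon)}}$ along other sequences. We do not improve on that bound. It does not give the estimate for $h(s,q)$, and no argument using a single group of each order can (Remark~\ref{sharp}). The only earlier proof of that estimate known to us is the one in \cite{LP1}.

\subsection*{What is new}
The proof in \cite{LP1} quotes the Higman--Sims enumeration of $p$-groups and argues that it survives several restrictions. It then writes down three different systems of generators, treating $q=0$ and $q>0$ separately. To distinguish components it invokes Catanese's structure theory of surfaces isogenous to a product.

We keep the plan of using many $2$-groups, but we choose the groups to suit the problem: six generators are central, and consecutive generators commute. This has a negligible effect on the leading term of the count. In return, the single formula \eqref{system} gives every system of generators we need, and the action is free because two Hamming balls are disjoint. The two quoted theories are each replaced by one paragraph of proof. In particular we use no enumeration theorem, no rigidity theorem, no uniqueness of minimal realizations and no braid group action. The explicit bound \eqref{main}, valid for every $q$ for which \eqref{type} makes sense, is a by-product.

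The idea of counting groups of class two by their commutator tables is Higman's \cite{Hig}. Telescoping products of generators already appear in \cite{LP1}. The use of centralizers to recognize the factors of a product of surface groups goes back to Catanese \cite{Cat00}.

\subsection*{Standard facts}
Besides the behaviour of numerical invariants under finite covers, the proof uses only the following facts. Here $\HH$ is the upper half-plane.
\begin{enumerate}
\item[(A)] (Poincar\'e; see \cite[\S4.3]{Kat}.) If $2p-2+r/2>0$, the group presented by \eqref{rel} embeds as a discrete subgroup $\Gamma\subset\PSL$ such that $\HH/\Gamma$ is compact of genus $p$, with exactly $r$ branch points, each of order $2$. The nontrivial elements of $\Gamma$ fixing a point of $\HH$ are the conjugates of the $c_i$.
\item[(B)] The centralizer of a nontrivial element of $\PSL$ is abelian \cite[\S2.3]{Kat}.
\item[(C)] Minimal surfaces of general type in the same connected component of the moduli space are deformation equivalent \cite[Theorem~167]{Cat15}, hence diffeomorphic by Ehresmann's theorem.
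\end{enumerate}

\section{The groups}

Fix $s\ge 6$. Let $V=\F_2^{2s}$, with standard basis $e_1,\dots,e_{2s}$, and let $W=\F_2^s$. Put
\[
I=\{(i,j): 7\le i,\ \ i+2\le j\le 2s\},\qquad |I|=\binom{2s-7}{2}=2s^2-15s+28\ \ge\ s .
\]
Fix $s$ positions in $I$ and assign to them, once and for all, the $s$ standard basis vectors of $W$. A \emph{table} is a $2s\times2s$ matrix $m=(m_{ij})$ with entries in $W$ that has these $s$ prescribed entries and vanishes outside $I$. There are $2^{s(|I|-s)}\ge 2^{2s^3-16s^2}$ tables.

Given a table $m$, let $\beta\colon V\times V\to W$ be the bilinear map with $\beta(e_i,e_j)=m_{ij}$. By bilinearity, the product
\[
(v,w)(v',w')=\bigl(v+v',\ w+w'+\beta(v,v')\bigr)
\]
makes $V\times W$ a group $G_m$ of order $2^{3s}$. The subgroup $W=\{0\}\times W$ is central, and the projection $G_m\to V$ is a homomorphism with kernel $W$. The elements $g_i=(e_i,0)$ satisfy
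\begin{equation}\label{comm}
g_i^2=1,\qquad [g_i,g_j]=(0,m_{ij})\quad(i<j).
\end{equation}
They generate $G_m$, since their images span $V$ and their commutators include a basis of $W$. By the choice of $I$, \emph{the elements $g_1,\dots,g_6$ are central, and $g_i$ commutes with $g_{i+1}$}.

\begin{lemma}\label{count}
The groups $G_m$ fall into at least $2^{2s^3-22s^2}$ isomorphism classes.
\end{lemma}

\begin{proof}
The abstract group $G_m$, together with the tuple $(g_1,\dots,g_{2s})$, determines $m$. Indeed, by \eqref{comm} the commutators at the $s$ fixed positions are the standard basis of $W$, and expressing $[g_i,g_j]$ in this basis gives $m_{ij}$. A group of order $2^{3s}$ has only $2^{6s^2}$ tuples of length $2s$. So each isomorphism class arises from at most $2^{6s^2}$ tables.
\end{proof}

\begin{lemma}\label{ram}
For $0\le q\le s+1$, every $G_m$ has a ramification structure of type \eqref{type}.
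\end{lemma}

\begin{proof}
Put $g_{2s+1}=g_{2s+2}=1$. Let $z$ be one of the central involutions $z_1=g_1g_2g_3$ and $z_2=g_4g_5g_6$. For $0\le p\le s+1$ put $r=2s-2p+2$ and $(u_0,u_1,\dots,u_r)=(1,g_{2p+1},\dots,g_{2s+2})$, and define
\begin{equation}\label{system}
T(p,z)=(g_1,\dots,g_{2p};\ c_1,\dots,c_r),\qquad c_i=z\,u_{i-1}u_i .
\end{equation}
We claim that $\bigl(T(0,z_1),\,T(q,z_2)\bigr)$ is the required structure.

\emph{Relations.} Consecutive $g_i$ commute and have square $1$. Hence $c_i^2=1$ and $[g_{2i-1},g_{2i}]=1$. Since $r$ is even, the product telescopes to $c_1\cdots c_r=z^ru_0u_r=1$.

\emph{Generation.} If $r=0$, the tuple contains every $g_i$. Otherwise it contains $c_r=z$. The subgroup it generates then contains $u_i=u_{i-1}zc_i$ for all $i$, by induction, and so contains every $g_i$.

\emph{Nontriviality and non-conjugacy.} The image of $c_i$ in $V$ differs from the image of $z$ in at most two coordinates. The images of $z_1$ and $z_2$ differ from $0$ in three coordinates, and from each other in six. So $c_i\neq1$, and a $c_i$ built from $z_1$ never has the same image as a $c_j$ built from $z_2$. As $V$ is abelian, two such elements are not conjugate.
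\end{proof}

\section{The surfaces}

\begin{lemma}\label{surf}
Let $G$ be a group of order $2^{3s}$ with a ramification structure of type \eqref{type}. There is a surface $S$ isogenous to a product with this group and this structure. It is minimal of general type, with irregularity $q$ and invariants \eqref{inv}. Moreover $G\cong\pi_1(S)/N$, where $N$ is generated by the elements of $\pi_1(S)$ whose centralizer is nonabelian.
\end{lemma}

\begin{proof}
We first recall the usual construction. The two systems define surjections $\varphi_k\colon\Gamma_k\to G$, $k=1,2$, from groups as in (A). No generator $c_i$ is killed, so $\Lambda_k=\ker\varphi_k$ acts freely on $\HH$. Thus $C_k=\HH/\Lambda_k$ is a compact curve of genus at least $2$ with a faithful $G$-action, and $\Lambda_k\cong\pi_1(C_k)$ is nonabelian. Put
\[
\Pi=\{(\gamma_1,\gamma_2)\in\Gamma_1\times\Gamma_2:\ \varphi_1(\gamma_1)=\varphi_2(\gamma_2)\},
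\qquad\text{so that}\qquad \Pi/(\Lambda_1\times\Lambda_2)\cong G .
\]
If $(\gamma_1,\gamma_2)\in\Pi$ fixes a point of $\HH\times\HH$, then each $\gamma_k$ is trivial or conjugate to a generator $c_i$ of $\Gamma_k$. Their images in $G$ agree, so the definition of a ramification structure forces $\gamma_1=\gamma_2=1$. Hence
\[
S=(\HH\times\HH)/\Pi=(C_1\times C_2)/G
\]
is smooth, $\pi_1(S)\cong\Pi$, and $C_1\times C_2\to S$ is \'etale. In particular $K_S$ is ample. Riemann--Hurwitz gives $g(C_1)-1=2^{3s-1}(s-1)$ and $g(C_2)-1=2^{3s-1}(s+q-1)$. Therefore
\[
\chi(S)=\frac{(g(C_1)-1)(g(C_2)-1)}{|G|}=x_s,\qquad K_S^2=8x_s,\qquad q(S)=g(C_1/G)+g(C_2/G)=q .
\]

It remains to show that $N=\Lambda_1\times\Lambda_2$. An element of $\Pi$ with both coordinates nontrivial has abelian centralizer, by (B). The other elements of $\Pi$ are exactly those of $\Lambda_1\times1$ and $1\times\Lambda_2$. These two nonabelian groups centralize each other, so all their elements have nonabelian centralizer. Together they generate $\Lambda_1\times\Lambda_2$.
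\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemmas \ref{ram} and \ref{surf}, each $G_m$ gives a surface of the required kind whose fundamental group determines $G_m$ up to isomorphism. By (C), nonisomorphic groups give different connected components. Lemma~\ref{count} now yields \eqref{main}.

By \eqref{inv}, $\ln y_s=s\ln8+O(\ln s)$, uniformly in $0\le q\le s+1$. Since $(\ln 8)^3<2.08^3<9$, for large $s$ we have $2s^3-22s^2\ge\frac29(\ln y_s)^3$. Using also $\ln2>9/13$, we get
\[
h(s,q)\ \ge\ 2^{\frac29(\ln y_s)^3}\ =\ y_s^{\frac{2\ln2}{9}(\ln y_s)^2}\ \ge\ y_s^{\frac2{13}(\ln y_s)^2}.
\]
This gives both parts of \eqref{LP}, because $y_s>x_s$ and, for $q=0$, $\iota^0(x_s,y_s)\ge h(s,0)$.
\end{proof}

\section{Two remarks}

Neither remark is used in the proof.

\begin{remark}\label{sharp}
The leading term $2s^3$ in \eqref{main} is optimal. A group of order $2^{3s}$ has at most $2^{3s(4s+4)}$ ramification structures of type \eqref{type}. The surfaces with a given structure form a connected family, parametrized by a product of two Teichm\"uller spaces \cite{Cat00}. So one group accounts for only $2^{O(s^2)}$ components. By Sims \cite{Sims}, the number of groups of order $2^n$ is $2^{2n^3/27+O(n^{8/3})}$. Together with \eqref{main}, this gives $\log_2h(s,q)=2s^3+O(s^{8/3})$.
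\end{remark}

\begin{remark}
Making consecutive generators commute also settles a point left open in the arXiv version of \cite{LP1}. The systems there contain products such as $g_1g_2$, which must have order $2$ for the type to be \eqref{type}. But $(g_1g_2)^2=[g_1,g_2]$, and this is nontrivial in most of the groups considered there. So that argument, too, needs some further restriction on the commutators.
\end{remark}

\end{document}
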